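\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\sat}{\models}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\title{One Expansion Law for Metric Interval Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability of Metric Interval Temporal Logic (MITL) over infinite timed words
is in EXPSPACE. It is in PSPACE when constants are written in unary, and also
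when all intervals are one-sided. We give a short, self-contained proof of these
three bounds.

The tableau for Linear Temporal Logic stores one bit per Until subformula and
links consecutive positions by an expansion law. We replace the bit by a set of
reals: the instants, up to the present, from which some witness of the Until lies
at an admissible distance. These sets obey an expansion law of the same shape,
whatever the interval and the polarity of the subformula. For MITL, comparing
lengths shows that they consist of few intervals. The tableau is therefore small
as it stands, and needs no rules for selecting, merging or discarding witnesses.
Passing to regions gives the algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Metric Temporal Logic (MTL)~\cite{Koy90} adds deadlines to Linear Temporal Logic
(LTL): each Until operator carries an interval that restricts the delay to its
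witness. Formulas can be read over signals (the continuous semantics) or over
sequences of timestamped events (the pointwise semantics). \emph{This paper is
about the pointwise semantics, over infinite words in which time diverges.}

Satisfiability of MTL is undecidable in this setting~\cite{OW06}. Alur, Feder and
Henzinger~\cite{AFH96} introduced \emph{Metric Interval Temporal Logic (MITL)},
where every interval must have positive length, and proved it EXPSPACE-complete.
They worked with signals. Several constructions for timed words have
followed~\cite{BEG13,BEG14,AGGS24,MightyPPL,Tempora}.

The hard part in all of them is an Until whose interval is bounded and does not
start at~$0$. Arbitrarily many instances of such a formula can be pending at
once, and they have to be checked with a bounded number of real variables.
Recently, Bouyer, Srivathsan and Vishwanath~\cite{BSV26} proposed a direct
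solution. They create a timed obligation for each instance, and prove that a few
reduction rules bound the number of obligations without changing the language.
They conclude that MITL satisfiability is in EXPSPACE, in PSPACE for unary
constants, and in PSPACE for the fragment MITL$_{0,\infty}$.

We prove the same result (Corollary~\ref{cor:main}) without keeping track of
instances at all. To each Until subformula and each position we attach one set of
reals, defined by the word alone. A one-step equivalence and the usual fairness
condition of LTL characterise these sets (Section~\ref{sec:origins}). For MITL
they have few connected components (Section~\ref{sec:bound}), and so they fall
into finitely many regions (Section~\ref{sec:symbolic}).
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:overview} compares
the argument with earlier ones. Complete proofs are in the three short
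appendices. The only outside result they use is Savitch's theorem.

\section{Preliminaries}
\label{sec:prelims}

A \emph{timed word} over a finite alphabet $\Sigma$ is a sequence
$w=(a_1,\tau_1)(a_2,\tau_2)\cdots$ of letters $a_i\in\Sigma$ and reals
$0\le\tau_1\le\tau_2\le\cdots$ with $\tau_i\to\infty$. Thus events may be
simultaneous, and all our words are non-Zeno.

\paragraph{Metric Temporal Logic (MTL).}
Formulas are generated by
\[
  \varphi ::= \top \mid a \mid \neg\varphi \mid \varphi\wedge\varphi
  \mid \varphi\U_I\varphi ,
\]
where $a\in\Sigma$ and $I$ is a non-empty interval of reals with left endpoint
$l\in\N$ and right endpoint $u\in\N\cup\{\infty\}$. A finite endpoint may or may
not belong to $I$. We have $(w,i)\sat a$ when $a_i=a$, and the Boolean
connectives have their usual meaning. Until is strict. Call $j$ a
\emph{candidate} for $\alpha\U_I\beta$ at position $i$ if
\[
  j>i,\qquad (w,j)\sat\beta,\qquad (w,k)\sat\alpha \text{ whenever } i<k<j .
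\]
Then $(w,i)\sat\alpha\U_I\beta$ when $\tau_j-\tau_i\in I$ for some candidate $j$
at $i$. Negation is unrestricted, so $\bot$, $\vee$ and the dual Until
$\neg(\neg\alpha\U_I\neg\beta)$ are abbreviations that cost a constant factor in
size. A formula $\varphi$ is \emph{satisfiable} if $(w,1)\sat\varphi$ for some
timed word~$w$.

\paragraph{Metric Interval Temporal Logic (MITL).}
A formula is in MITL if each of its intervals has $l<u$. It is in
MITL$_{0,\infty}$ if moreover each interval has $l=0$ or $u=\infty$; the other
endpoint is arbitrary and may be written in binary.

\medskip
Throughout, $\varphi$ is the input formula, $|\varphi|$ is the length of the
input (alphabet included), and $M$ is the largest finite endpoint in $\varphi$,
or $0$ if there is none. The letter $\psi$ ranges over the Until subformulas of
$\varphi$. We always write $\psi=\alpha\U_I\beta$, with $l,u$ the endpoints of
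$I$. We put $\tau-I=\{\tau-d\mid d\in I\}$, and read $[\tau-u,\tau]$ as
$(-\infty,\tau]$ when $u=\infty$. The \emph{components} of a set of reals are its
maximal non-empty subintervals.

\section{Earlier constructions and overview of the proof}
\label{sec:overview}

In LTL, $\alpha\U\beta$ holds at $i$ exactly when either $\beta$ holds at $i+1$,
or both $\alpha$ and $\alpha\U\beta$ do. The classical tableau (see
e.g.~\cite{VW94}) guesses the truth values of all subformulas, checks this
expansion law at each step, and uses a fairness condition to prevent a witness
from being postponed forever. With intervals the law fails, since
$\alpha\U_I\beta$ measures delays from $\tau_i$ at one position and from
$\tau_{i+1}$ at the next. We recall how this has been dealt with.

\paragraph{Alternating automata~\cite{OW07,BEG13,BEG14}.}
Ouaknine and Worrell start a new copy of a clock for each instance of an Until.
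The number of copies is unbounded. Brihaye, Esti\'evenart and Geeraerts group the
copies into intervals, and show that for MITL boundedly many groups suffice to
accept every model.

\paragraph{Reduction to one-sided intervals~\cite{FMNP19,KMMP21,MightyPPL}.}
Over signals, two-sided intervals can be removed by identities between
formulas~\cite{FMNP19}. These identities evaluate subformulas between events, and
fail over timed words (see~\cite{AGGS24}). There one can insert auxiliary events
(see e.g.~\cite{KMMP21}), or pass through Pnueli modalities~\cite{MightyPPL}. In
each case a construction for the resulting operators is still needed.

\paragraph{Predicted witnesses~\cite{AGGS24,Tempora}.}
Here timers predict the times of a few specially chosen witnesses, and an
automaton verifies the choices. Emptiness is then decided by a liveness algorithm
for generalized timed automata.

\paragraph{Obligations~\cite{BSV26}.}
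An obligation holds a subformula, its age and a waiting time. Identifiers record
whether it is eventually discharged. Until and dual Until, with bounded and with
unbounded intervals, give four cases, each with its own reduction rules. The rules
are justified by converting runs of the full system into runs of the reduced one
and back. A recent tableau for Signal Temporal Logic over finite
signals~\cite{YLB26} also collects pending obligations and merges those whose
intervals overlap.

\paragraph{Past operators~\cite{MNP05,Tempora}.}
Maler, Ni\v{c}kovi\'c and Pnueli translate the past fragment of MITL into
deterministic timed automata. Each past witness makes a formula true during a
window of time. Overlapping windows are fused, and few separate windows are
relevant at any moment. A version for timed words appears in~\cite{Tempora}.

\paragraph{Our approach.}
We repair the expansion law by making the instant $t$ from which delays are
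measured a parameter. For a fixed $t$, the statement ``some candidate $j$ has
$\tau_j-t\in I$'' is an untimed Until, and it obeys the law of LTL. At each
position we store the set of \emph{all} $t$ up to the present for which the
statement is true. It does not matter whether an event occurred at time $t$, or
whether the formula was needed there. Including these seemingly useless instants
makes the set easy to describe: it is a union of intervals of length $u-l$, cut
off at the present and confined to a window of length~$u$.

The ingredients have precedents. Our sets are the mirror image in time of the
windows of~\cite{MNP05}, and counting them rests on the observation, going back
to~\cite{AFH96}, that few long intervals fit into a bounded window. In the terms
of~\cite{OW07}, they describe the clock values from which the location of an
Until accepts the rest of the word. Unfolding a metric Until by shifting its
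interval is familiar from discrete time and from monitoring~\cite{AH93,TR05}.
Regions are due to Alur and Dill~\cite{AD94}, and we handle them through
automorphisms of the time line, as in~\cite{BL12,CLP21}. The plan of building a
transition system directly, bounding its nodes and taking regions is that
of~\cite{BSV26}.

What we add is the use of these sets as the entire state of the tableau. There is
then one transition rule for all intervals and both polarities, and one fair run
on each word. Since that run is already small, there is no reduced system whose
correctness has to be proved.

\section{Origins}
\label{sec:origins}

In this section $\varphi$ may be any MTL formula.

\begin{definition}[Origin set]
Let $w$ be a timed word. The \emph{origin set} of $\psi$ at position $i$ is
\[
  O^\psi_i=\{\,t\in\R \mid t\le\tau_i \text{ and } \tau_j-t\in I
  \text{ for some candidate $j$ for $\psi$ at $i$}\,\}.
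\]
\end{definition}

In other words, each candidate $j$ contributes the interval $\tau_j-I$, and the
union of these intervals is cut off at $\tau_i$. Origins may be negative.

\begin{example}
\label{ex:origins}
Take $\psi=\top\U_{[2,3]}b$ and
$w=(a,3.5)(a,4)(b,4.2)(b,4.5)(b,5.8)(a,7)\cdots$, with no further $b$. The three
occurrences of $b$ contribute $[1.2,2.2]$, $[1.5,2.5]$ and $[2.8,3.8]$. Hence
\begin{align*}
  O^\psi_1&=[1.2,2.5]\cup[2.8,3.5], & O^\psi_2&=[1.2,2.5]\cup[2.8,3.8],\\
  O^\psi_3&=[1.5,2.5]\cup[2.8,3.8], & O^\psi_4&=[2.8,3.8],
\end{align*}
and all later sets are empty. We have $\tau_i\in O^\psi_i$ only for $i=1$, which
is the only position where $\psi$ holds.
\end{example}

\begin{lemma}[Expansion law]
\label{lem:expansion}
For every position $i$ we have $O^\psi_i\subseteq[\tau_i-u,\tau_i]$, and
$(w,i)\sat\psi$ iff $\tau_i\in O^\psi_i$. Moreover, for all $t\le\tau_i$,
\begin{equation}
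\label{eq:law}
  t\in O^\psi_i \iff
  \bigl((w,i+1)\sat\beta \text{ and } \tau_{i+1}-t\in I\bigr)
  \text{ or }
  \bigl((w,i+1)\sat\alpha \text{ and } t\in O^\psi_{i+1}\bigr).
\end{equation}
\end{lemma}

The three parts of the lemma become the definitions of nodes, truth and edges in
a graph.

\begin{definition}[Origin graph]
\label{def:graph}
A \emph{node} is a tuple $v=(a,\tau,(S^\psi)_\psi)$ consisting of a letter $a$, a
time $\tau\in\R$, and a set $S^\psi\subseteq[\tau-u,\tau]$ for each $\psi$. We
write $v\sat b$ for a letter $b$ if $b=a$, and $v\sat\psi$ if $\tau\in S^\psi$.
The Boolean rules extend this to all subformulas of $\varphi$.

There is an \emph{edge} from $v$ to $v'=(a',\tau',(T^\psi)_\psi)$ if
$\tau\le\tau'$ and, for all $\psi$ and all $t\le\tau$,
\begin{equation}
\label{eq:edge}
  t\in S^\psi \iff
  \bigl(v'\sat\beta \text{ and } \tau'-t\in I\bigr)
  \text{ or }
  \bigl(v'\sat\alpha \text{ and } t\in T^\psi\bigr).
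\end{equation}
A \emph{run} on a timed word $w$ is a path $v_1\to v_2\to\cdots$ in which $v_i$
has letter $a_i$ and time $\tau_i$.
\end{definition}

As in LTL, the law has spurious solutions. For $\psi=\top\U_{[0,\infty)}b$ and a
word without $b$, the sets $(-\infty,\tau_i]$ satisfy~\eqref{eq:edge}, although
every origin set is empty. The remedy is also the one from LTL.

\begin{definition}[Acceptance condition]
Let $F_\psi$ be the set of nodes $v$ such that $S^\psi=\emptyset$ or
$v\sat\beta$. A run is \emph{fair} if it visits each $F_\psi$ infinitely often.
It is \emph{accepting} if it is fair and $v_1\sat\varphi$.
\end{definition}

\begin{theorem}
\label{thm:exact}
Let $\varphi$ be an MTL formula and $w$ a timed word. There is exactly one fair
run on $w$, namely $v_i=(a_i,\tau_i,(O^\psi_i)_\psi)$. It is accepting iff
$(w,1)\sat\varphi$.
\end{theorem}

\section{The size of origin sets}
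\label{sec:bound}

From now on $\varphi$ is in MITL. Suppose that $I$ is bounded. An origin set lies
in a window of length $u$. One of its components may have been shortened by the
cut at $\tau_i$, as in the set $O^\psi_1$ of Example~\ref{ex:origins}. Every
other component contains a whole interval $\tau_j-I$, of length $u-l>0$. This
leaves room for few components. Put
\[
  k_\psi=1+\Bigl\lceil\frac{l}{u-l}\Bigr\rceil \ \text{ if } u<\infty,
  \qquad\qquad k_\psi=1 \ \text{ if } u=\infty .
\]

\begin{definition}[Small node]
A node $(a,\tau,(S^\psi)_\psi)$ is \emph{small} if each $S^\psi$ has at most
$k_\psi$ components, and all their finite endpoints lie in $[\tau-M,\tau]$. Its
\emph{coordinates} are $\tau$ and these endpoints. There are at most
$K=1+2\sum_\psi k_\psi$ of them.
\end{definition}

\begin{theorem}
\label{thm:small}
Let $\varphi$ be an MITL formula. On every timed word, all nodes of the fair run
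are small.
\end{theorem}

So an Until or dual Until needs at most $2k_\psi$ reals if its interval is
bounded, and one real otherwise. For comparison, the bounds of~\cite{BSV26} in
the bounded case are $2k_\psi$ obligations for an Until and $k_\psi$ for a dual
Until, with two reals in each obligation.

\section{Symbolic computation}
\label{sec:symbolic}

The origin graph only compares differences of reals with integers. We can
therefore forget everything about the coordinates except their integer parts and
the order of their fractional parts.

\begin{definition}[Region]
Write down a small node $v$ by giving its letter, its time $\tau$, and the
components of each $S^\psi$ from left to right, with their brackets. Let
$0=f_0<f_1<\dots<f_m$ list $0$ and the fractional parts of the coordinates. The
\emph{region} $[v]$ is the description obtained by replacing each coordinate
$x=\fl{x}+f_r$ with the pair of integers $(\fl{x}-\fl{\tau},\,r)$.
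\end{definition}

There are finitely many regions, since each pair lies in
$\{-M,\dots,0\}\times\{0,\dots,K\}$.

An edge from time $\tau$ to time $\tau'$ is \emph{small} if both its nodes are
small and $\tau'\le\tau+M+1$. It is a \emph{tick} if $\fl{\tau}<\fl{\tau'}$. Time
diverges along a path exactly when the path has infinitely many ticks.

A \emph{warp} is a map $\pi\colon\R\to\R$ of the form
\[
  \pi(z+f)=z+n+g(f)\qquad (z\in\Z,\ 0\le f<1),
\]
where $n\in\Z$ and $g$ is an increasing bijection of $[0,1)$. It acts on nodes by
$\pi(a,\tau,(S^\psi)_\psi)=(a,\pi(\tau),(\pi(S^\psi))_\psi)$.

\begin{lemma}
\label{lem:warp}
\leavevmode
\begin{enumerate}[(a)]
\item Warps map small nodes to small nodes and small edges to small edges. They
  do not change the subformulas a node satisfies, its membership in $F_\psi$, or
  whether an edge is a tick.
\item Two small nodes have the same region iff a warp maps the first to the
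  second.
\item Every small edge is mapped by some warp to an edge whose coordinates are
  all multiples of $1/(2K+1)$ in $[-M,M+2]$.
\end{enumerate}
\end{lemma}

By (a) and (b), it makes sense to say that a region satisfies $\varphi$, or
belongs to $F_\psi$.

\begin{definition}[Region graph]
The vertices of the \emph{region graph} are the regions. It has an edge $R\to R'$
if there is a small edge $v\to v'$ with $[v]=R$ and $[v']=R'$. We call $R\to R'$
a \emph{tick} if $v\to v'$ can be chosen to be one. An infinite path is
\emph{accepting} if its first region satisfies $\varphi$, it visits each $F_\psi$
infinitely often, and it has infinitely many ticks.
\end{definition}

\begin{theorem}
\label{thm:regions}
An MITL formula is satisfiable iff its region graph has an accepting path.
\end{theorem}

Lemma~\ref{lem:warp}(c) lets us guess and check the edges of the region graph one
at a time, in space polynomial in $|\varphi|+K$. This gives the result we set out
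to prove.

\begin{corollary}
\label{cor:main}
MITL satisfiability is in EXPSPACE when constants are written in binary, and in
PSPACE when they are written in unary. Satisfiability of MITL$_{0,\infty}$ is in
PSPACE under either encoding.
\end{corollary}

These bounds match the known lower bounds: EXPSPACE-hardness for
MITL~\cite{AFH96}, and PSPACE-hardness, inherited from LTL, in the other two
cases.

\section{Conclusion}
\label{sec:conclusion}

The tableau for LTL becomes a decision procedure for MITL once its truth values
are replaced by sets of origins. The tableau is correct for all of MTL, and the
hypothesis $l<u$ serves only to count components. Our aim has been a short proof,
and we make no claim about performance. A node describes every subformula, needed
or not, whereas obligations~\cite{BSV26} are created on demand. It would be
interesting to know whether origin sets can be explored efficiently with zones.

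\begin{thebibliography}{99}

\bibitem{Tempora}
S.~Akshay, P.~Contractor, P.~Gastin, R.~Govind and B.~Srivathsan.
TEMPORA: Efficient verification of metric temporal properties with past in
pointwise semantics. arXiv:2510.14699, 2025.

\bibitem{AGGS24}
S.~Akshay, P.~Gastin, R.~Govind and B.~Srivathsan.
MITL model checking via generalized timed automata and a new liveness algorithm.
In \emph{CONCUR}, 2024. arXiv:2407.08452.

\bibitem{AD94}
R.~Alur and D.~L.~Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126:183--235, 1994.

\bibitem{AFH96}
R.~Alur, T.~Feder and T.~A.~Henzinger.
The benefits of relaxing punctuality.
\emph{Journal of the ACM}, 43(1):116--146, 1996.

\bibitem{AH93}
R.~Alur and T.~A.~Henzinger.
Real-time logics: complexity and expressiveness.
\emph{Information and Computation}, 104(1):35--77, 1993.

\bibitem{BL12}
M.~Boja\'nczyk and S.~Lasota.
A machine-independent characterization of timed languages.
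In \emph{ICALP}, 2012.

\bibitem{BSV26}
P.~Bouyer, B.~Srivathsan and V.~Vishwanath.
A simple obligation to Metric Interval Temporal Logic.
arXiv:2607.13598, 2026.

\bibitem{BEG13}
T.~Brihaye, M.~Esti\'evenart and G.~Geeraerts.
On MITL and alternating timed automata.
In \emph{FORMATS}, 2013. arXiv:1304.2814.

\bibitem{BEG14}
T.~Brihaye, M.~Esti\'evenart and G.~Geeraerts.
On MITL and alternating timed automata over infinite words.
In \emph{FORMATS}, 2014. arXiv:1406.4395.

\bibitem{CLP21}
L.~Clemente, S.~Lasota and R.~Pi\'orkowski.
Determinisability of register and timed automata.
arXiv:2104.03690, 2021.

\bibitem{FMNP19}
T.~Ferr\`ere, O.~Maler, D.~Ni\v{c}kovi\'c and A.~Pnueli.
From real-time logic to timed automata.
\emph{Journal of the ACM}, 66(3), 2019.

\bibitem{MightyPPL}
H.-M.~Ho, S.~N.~Krishna, K.~Madnani, R.~Majumdar and P.~Pandya.
MightyPPL: Verification of MITL with past and Pnueli modalities.
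arXiv:2510.01490, 2025.

\bibitem{Koy90}
R.~Koymans.
Specifying real-time properties with metric temporal logic.
\emph{Real-Time Systems}, 2(4):255--299, 1990.

\bibitem{KMMP21}
S.~N.~Krishna, K.~Madnani, M.~Mazo~Jr. and P.~K.~Pandya.
Generalizing non-punctuality for timed temporal logic with freeze quantifiers.
arXiv:2105.09534, 2021.

\bibitem{MNP05}
O.~Maler, D.~Ni\v{c}kovi\'c and A.~Pnueli.
Real time temporal logic: past, present, future.
In \emph{FORMATS}, LNCS 3829, pages 2--16, 2005.

\bibitem{OW06}
J.~Ouaknine and J.~Worrell.
On metric temporal logic and faulty Turing machines.
In \emph{FoSSaCS}, 2006.

\bibitem{OW07}
J.~Ouaknine and J.~Worrell.
On the decidability and complexity of Metric Temporal Logic over finite words.
\emph{Logical Methods in Computer Science}, 3(1), 2007.

\bibitem{Sav70}
W.~J.~Savitch.
Relationships between nondeterministic and deterministic tape complexities.
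\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{TR05}
P.~Thati and G.~Ro\c{s}u.
Monitoring algorithms for metric temporal logic specifications.
\emph{Electronic Notes in Theoretical Computer Science}, 113:145--162, 2005.

\bibitem{VW94}
M.~Y.~Vardi and P.~Wolper.
Reasoning about infinite computations.
\emph{Information and Computation}, 115(1):1--37, 1994.

\bibitem{YLB26}
G.~Yu, J.~Lee and K.~Bae.
Unfolding continuous time: interval-based tableaux for Signal Temporal Logic over
finite signals. arXiv:2611.40900, 2026.

\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:origins}}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
If a candidate $j$ puts $t$ in $O^\psi_i$, then
$0\le\tau_i-t\le\tau_j-t\le u$. The second claim restates the semantics of Until.
For~\eqref{eq:law}, note that $i+1$ is a candidate at $i$ iff $\beta$ holds at
$i+1$. A position $j>i+1$ is a candidate at $i$ iff $\alpha$ holds at $i+1$ and
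$j$ is a candidate at $i+1$. Finally, $t\le\tau_i$ implies $t\le\tau_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Existence.} Let $v_i=(a_i,\tau_i,(O^\psi_i)_\psi)$. By
Lemma~\ref{lem:expansion}, $v_i$ is a node and satisfies the same subformulas as
$(w,i)$. In particular $v_1\sat\varphi$ iff $(w,1)\sat\varphi$,
and~\eqref{eq:law} says that $v_i\to v_{i+1}$ is an edge. For each $\psi$, either
$\beta$ holds infinitely often, or from some position on there are no candidates
and $O^\psi_i=\emptyset$. So the run is fair.

\emph{Uniqueness.} Let $v_i=(a_i,\tau_i,(S^\psi_i)_\psi)$ be any fair run on $w$.
We show by induction on the size of $\psi$ that $S^\psi_i=O^\psi_i$ for all $i$,
and drop the superscript. The induction hypothesis covers the Until subformulas
of $\alpha$ and $\beta$, so $v_i$ and $(w,i)$ agree on $\alpha$ and on $\beta$.
By~\eqref{eq:edge}, the sets $S_i$ therefore satisfy the same
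law~\eqref{eq:law} as the sets $O_i$.

Let $t\in O_i$, and let $j$ be a candidate at $i$ with $\tau_j-t\in I$. The first
alternative of the law gives $t\in S_{j-1}$. As $\alpha$ holds strictly between
$i$ and $j$, the second alternative carries this back, one position at a time, to
$t\in S_i$.

Conversely, suppose that $t\in S_i\setminus O_i$. The first alternative fails,
since $t\notin O_i$. As $t\in S_i$, it follows that $\alpha$ holds at $i+1$ and
$t\in S_{i+1}$. Then $t\notin O_{i+1}$, again since $t\notin O_i$. Repeating the
argument,
\[
  t\in S_j\setminus O_j\qquad\text{for all } j\ge i .
\]
Now $S_j\subseteq[\tau_j-u,\tau_j]$ and $\tau_j\to\infty$, so $u=\infty$. None of
these sets $S_j$ is empty, so by fairness $\beta$ holds infinitely often. Choose
$j>i$ such that $\beta$ holds at $j$ and $\tau_j-t>l$. Then $\tau_j-t\in I$, so
$t\in O_{j-1}$, a contradiction.
\end{proof}

\section{Appendix for Section~\ref{sec:bound}}

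\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Theorem~\ref{thm:exact}, the sets in the fair run are the origin sets. Fix one
of them, $O=O^\psi_i$.

If $u=\infty$, each candidate $j$ contributes a ray from $-\infty$ with right
endpoint $\tau_j-l\ge\tau_i-l$. So $O$ is empty, or it is a ray with right
endpoint in $[\tau_i-l,\tau_i]$.

Let $u<\infty$. The condition on endpoints follows from
$O\subseteq[\tau_i-u,\tau_i]$. At most one component has right endpoint $\tau_i$,
because the union of two non-empty intervals with the same right endpoint is an
interval. Let $C$ be any other component, and take a candidate $j$ such that
$\tau_j-I$ meets $C$. The interval $(\tau_j-I)\cap(-\infty,\tau_i]$ lies in $O$
and meets $C$, so it lies in $C$. Since $\tau_i\notin C$, the interval $\tau_j-I$
does not contain $\tau_i$. It is therefore entirely to the left of $\tau_i$, and
contained in $C$. Thus $C$ has length at least $u-l$.

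Any $m\ge1$ such components are disjoint subsets of $[\tau_i-u,e]$ for some
$e<\tau_i$. Hence $m(u-l)<u$, that is, $m-1<l/(u-l)$. This gives
$m\le\lceil l/(u-l)\rceil=k_\psi-1$.
\end{proof}

\section{Appendix for Section~\ref{sec:symbolic}}

\begin{proof}[Proof of Lemma~\ref{lem:warp}]
(a) A warp $\pi$ is an increasing bijection of $\R$. So it maps the components of
a set to those of its image, respecting their order, endpoints and brackets. It
satisfies $\pi(y+c)=\pi(y)+c$ for $c\in\Z$, so $x-y$ and $\pi(x)-\pi(y)$ compare
in the same way with every integer. In particular $x-y\in I$ iff
$\pi(x)-\pi(y)\in I$. Lastly, it adds the same number $n$ to all integer parts.
The notions in~(a) are defined using only letters, membership, components,
comparisons of differences with integers, and comparisons of integer parts. All
of these are preserved.

(b) A warp preserves differences of integer parts and the order of fractional
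parts, and $g(0)=0$. So it preserves regions. Conversely, let two small nodes
with times $\tau,\tau'$ have the same region, and let $0=f_0<\dots<f_m$ and
$0=f'_0<\dots<f'_m$ be their lists of fractional parts. Take
$n=\fl{\tau'}-\fl{\tau}$, and let $g$ interpolate linearly between the points
$(f_0,f'_0),\dots,(f_m,f'_m),(1,1)$. This warp sends each coordinate of the first
node to the corresponding coordinate of the second. It therefore maps the first
node to the second.

(c) Let the edge start at time $\tau$. Let $0=f_0<\dots<f_m$ list $0$ and the
fractional parts of the coordinates of both nodes, so that $m\le 2K$. Take
$n=-\fl{\tau}$, and interpolate as in~(b) with $f'_r=r/(2K+1)$. The image starts
at a time in $[0,1)$, and it is small by~(a). So its coordinates lie in
$[-M,M+2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regions}]
Suppose that $(w,1)\sat\varphi$. Shorten to $M+1$ every delay
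$\tau_{i+1}-\tau_i$ that exceeds $M+1$. Each difference $\tau_j-\tau_i$ with
$i<j$ is either unchanged, or larger than $M$ both before and after. So no
subformula changes its truth value at any position. Time still diverges, since
either finitely many delays were changed or infinitely many now equal $M+1$. By
Theorems~\ref{thm:exact} and~\ref{thm:small}, the new word has an accepting run
made of small edges. This run has infinitely many ticks, so its regions form an
accepting path.

Conversely, let $R_1\to R_2\to\cdots$ be an accepting path. Choose a small node
$v_1$ with region $R_1$, translated by an integer so that its time is
non-negative. Given $v_i$ with region $R_i$, take a small edge $v\to v'$ that
gives rise to $R_i\to R_{i+1}$, choosing a tick if possible. By
Lemma~\ref{lem:warp}(b), some warp $\pi$ maps $v$ to $v_i$. Put
$v_{i+1}=\pi(v')$. By Lemma~\ref{lem:warp}(a,b), this node has region $R_{i+1}$,
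and $v_i\to v_{i+1}$ is an edge, which is a tick if $R_i\to R_{i+1}$ is one. The
path $v_1\to v_2\to\cdots$ has infinitely many ticks, so its letters and times
form a timed word $w$. It is an accepting run on $w$, and
Theorem~\ref{thm:exact} gives $(w,1)\sat\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $s=|\varphi|+K$. Since $M$ has at most $|\varphi|$ bits, a region can be
written with a number of bits polynomial in $s$. So can a pair of small nodes
with coordinates as in Lemma~\ref{lem:warp}(c). For such a pair, time polynomial
in $s$ suffices to evaluate all subformulas, test membership in each $F_\psi$,
compute the two regions, and test whether the pair is a small edge and whether it
is a tick. Indeed, once the subformulas are evaluated, \eqref{eq:edge} is an
equality between two explicit finite unions of intervals with rational or
infinite endpoints. By Lemma~\ref{lem:warp}, these pairs give all edges and all
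ticks of the region graph.

The region graph is finite. So it has an accepting path iff some region $R$ is
reachable from a region satisfying $\varphi$, and lies on a closed walk that
contains a tick and meets every $F_\psi$. A non-deterministic algorithm guesses
the path to $R$ and then the closed walk, edge by edge. Between steps it stores
the current region, the region $R$, one bit for the tick, and one bit for each
$F_\psi$. By Theorem~\ref{thm:regions} it decides satisfiability, in space
polynomial in $s$. Savitch's theorem~\cite{Sav70} states that non-deterministic
space $f$ is contained in deterministic space $O(f^2)$, for every
space-constructible $f$ that is at least logarithmic. It remains to bound $K$.

Endpoints are integers, so $u-l\ge1$ and $k_\psi\le M+1$. Hence
$K\le 1+2|\varphi|(M+1)$. This is at most exponential in $|\varphi|$ for binary
constants, and polynomial for unary constants. In MITL$_{0,\infty}$ every
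$k_\psi$ equals $1$, so $K\le1+2|\varphi|$ under either encoding.
\end{proof}

\end{document}
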